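\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\mathbf d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}

\title{Stable Laws for Products of Positive Random Matrices\\ without Spectral Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n=A_n\cdots A_1$ be a product of independent and identically distributed nonnegative
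matrices. Mei and Liu obtained a stable limit, a local limit theorem and the exact rate of
convergence for the couple $(\log|G_nx|,\,G_nx/|G_nx|)$. We give an elementary proof of these
results. Perturbation theory is replaced by two linear inequalities for the mean and the
Lipschitz constant of a function, and quasi-compactness by a cancellation between two
products of the same length. The local limit theorem is obtained for the index $\alpha=2$ as well.
\end{abstract}

\section{Introduction and main results}

Fix $d\ge1$, and let $A_1,A_2,\dots$ be independent nonnegative $d\times d$ matrices with
common law $\mu$. Put $G_0=I$ and $G_n=A_n\cdots A_1$. We write $|x|=\sum_i|x_i|$ and
$\Sp=\{x\in\R_+^d:|x|=1\}$, and $g>0$ means that every entry of $g$ is positive.
A nonnegative matrix is \emph{allowable} if it has no zero row and no zero column. Supports
and closures of sets of matrices are taken inside the semigroup of allowable matrices. For
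allowable $g$ and $x\in\Sp$, let
\[
g\cdot x=\frac{gx}{|gx|},\qquad \sigma(g,x)=\log|gx|,\qquad
\|g\|=\max_{y\in\Sp}|gy|,\qquad \iota(g)=\min_{y\in\Sp}|gy| .
\]
The object of study is the Markov chain $(S_n^x,X_n^x)=(\sigma(G_n,x),\,G_n\cdot x)$.

The limit theory of such products goes back to Furstenberg and Kesten~\cite{FK}. For
nonnegative matrices, Hennion~\cite{H} proved the central limit theorem, and Hennion and
Herv\'e~\cite{HH} proved the convergence of $S_n^x$ to a stable law. Mei and Liu~\cite{ML}
added the direction $X_n^x$, a local limit theorem and the exact rate of convergence; for $d=1$
the rate is due to de Haan and Peng~\cite{dHP}. More recently, P\'eneau~\cite{P} obtained stable
limits for invertible matrices by means of pivotal times.

The proof in \cite{ML}, which is the only one we know for the local theorem and the rate, is
spectral. It starts from the perturbation theory of the transfer operators in \cite{HH}, treats large
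frequencies by the Ionescu-Tulcea--Marinescu theorem as in \cite{XGL}, expands the dominant
eigenprojection, refines the expansion of the dominant eigenvalue, and imports the
one-dimensional estimates of \cite{dHP}.

In this paper we prove the same results without any of these steps. We follow two numbers,
the mean and the Lipschitz constant of the function $x\mapsto\E[e^{itS_n^x}f(X_n^x)]$. They obey
the two linear inequalities \eqref{system}, and solving these compares $S_n^x$ with a sum of
independent variables. Under the Furstenberg--Kesten condition one coefficient of the
system is $O(|t|)$, however heavy the tails are, so the comparison is already sharp enough for
the exact rate. The outside results we use are classical: the Perron--Frobenius
theorem, the existence of the stationary measure, basic facts on domains of attraction and regular
variation, and Esseen's smoothing lemma. Two points in the statements of \cite{ML} need to be
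corrected; see Remarks~\ref{rem-arith} and~\ref{rem-sign}.

\subsection{Convergence to stable laws and a local limit theorem}

The first theorem is stated under the hypotheses of \cite{HH,ML}.

\begin{condition}\label{C1}
The matrix $A_1$ is almost surely allowable, and $\PP[G_{n_0}>0]>0$ for some $n_0\ge1$.
\end{condition}

\begin{condition}\label{C2}
For some $\alpha\in(0,2]$, some $c_\pm\ge0$ with $c_++c_->0$, and some slowly varying $L$ (tending to
$\infty$ if $\alpha=2$), we have, as $u\to\infty$,
\[
\frac{\PP[\log\|A_1\|>u]}{u^{-\alpha}L(u)}\to c_+,\qquad
\frac{\PP[\log\|A_1\|\le-u]}{u^{-\alpha}L(u)}\to c_-,\qquad
\frac{\PP[\log\iota(A_1)\le-u]}{u^{-\alpha}L(u)}=O(1).
\]
\end{condition}

Under Condition~\ref{C1}, the Markov operator $Pf(x)=\E f(A_1\cdot x)$ has a unique invariant
probability $\nu$, and $\nu$-almost every $x$ has positive entries \cite[Theorem~2.1]{HH}. Let $X_0$
have law $\nu$ and be independent of $A_1$. Put
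\[
Z=\sigma(A_1,X_0),\qquad X_1=A_1\cdot X_0,
\]
so that $X_1$ has law $\nu$ too.

Let $\Gamma_\mu$ be the closed semigroup generated by $\supp\mu$. For $g>0$ let $v_g\in\Sp$ be its
Perron eigenvector, and let $\Lambda(\Gamma_\mu)$ be the closure of $\{v_g:g\in\Gamma_\mu,\ g>0\}$.
We call $\mu$ \emph{arithmetic} if there are $t>0$, $\theta\in\R$ and $\vartheta:\Sp\to\R$ with
\begin{equation}\label{arith}
\exp\big(it\sigma(g,x)-i\theta+i\vartheta(g\cdot x)-i\vartheta(x)\big)=1
\qquad\text{for all }g\in\supp\mu,\ x\in\Lambda(\Gamma_\mu).
\end{equation}

\begin{theorem}[Stable limit and local limit theorem]\label{T1}
Under Conditions~\ref{C1} and~\ref{C2}, there are $a_n\to\infty$, $b_n\in\R$ and an $\alpha$-stable law
$s_\alpha$, with density $p_\alpha$, such that $(S_n^x/a_n-b_n,\,X_n^x)$ converges in law to
$s_\alpha\otimes\nu$ for every $x\in\Sp$. If $\mu$ is not arithmetic, then for every continuous
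$f:\Sp\to\R$ and every directly Riemann integrable $k:\R\to\R$,
\begin{equation}\label{LLT}
\sup_{x\in\Sp,\,y\in\R}\Big|a_n\E\big[f(X_n^x)\,k(y+S_n^x-a_nb_n)\big]
-\nu(f)\int_\R k(z)\,p_\alpha\Big(\frac{z-y}{a_n}\Big)dz\Big|\longrightarrow0 .
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{ML}, where \eqref{LLT} is asserted for $\alpha\ne2$.

\begin{remark}\label{rem-arith}
In \cite{ML}, the matrix $g$ in \eqref{arith} ranges over all of $\Gamma_\mu$. Read literally, this makes
\eqref{LLT} false. Take $d=1$ and $\log A_1=\sqrt2+\xi$, with $\PP[\xi=m]$ proportional to
$(1+|m|)^{-1-\alpha}$ for $m\in\mathbb Z$. Then $\Gamma_\mu=(0,\infty)$, so no identity
\eqref{arith} holds on $\Gamma_\mu$, and yet $S_n^x\in n\sqrt2+\mathbb Z$. A product of $n$ matrices has to
carry the phase $n\theta$, as it does in \cite{GX}. Nothing is lost by our reading:
\eqref{LLT} fails whenever \eqref{arith} holds (Remark~\ref{rem-nec}).
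\end{remark}

\subsection{Exact rate of convergence}

Let $F$ be the distribution function of $Z$, and put $T_\pm(y)=1-F(y)\pm F(-y)$ for $y>0$.

\begin{condition}[Furstenberg--Kesten]\label{C3}
For some $K>1$, every $g\in\supp\mu$ satisfies $0<\max_{i,j}g(i,j)\le K\min_{i,j}g(i,j)$.
\end{condition}

\begin{condition}\label{C4}
There are $\alpha\in(0,2)$, $p\in[0,1]$, $q\in\R$, $\rho\le0$ with $1<\alpha-\rho<2$, and a measurable
function $A(y)\to0$ of eventually constant sign, such that for all $x>0$, as $y\to\infty$,
\[
\frac{T_+(yx)/T_+(y)-x^{-\alpha}}{A(y)}\to x^{-\alpha}\,\frac{x^\rho-1}{\rho},\qquad
\frac{(1-F(y))/T_+(y)-p}{A(y)}\to q .
\]
Here $(x^\rho-1)/\rho$ means $\log x$ if $\rho=0$. If $\alpha>1$, then $\E Z=0$.
\end{condition}

\begin{condition}\label{C5}
As the integer $m$ tends to $\infty$, the laws of $A_1/\|A_1\|$ given $\log\|A_1\|>m$ and given
$\log\|A_1\|\le-m$ converge weakly to the same measure $\tilde\mu$.
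\end{condition}

The assumption in \cite{ML} that $Z$ is non-lattice will not be needed.
If $\rho<0$, put $c=\lim_{y\to\infty}y^\alpha T_+(y)$ and $a_n=n^{1/\alpha}$. If $\rho=0$, which forces
$\alpha>1$, put $c=1$ and $a_n=\inf\{y>0:T_+(y)\le1/n\}$. Let
\[
b_n=\begin{cases}
\int_0^1\big(nT_-(a_nx)-c(2p-1)x^{-\alpha}\big)dx,&\alpha<1,\\[2pt]
\int_0^\infty nT_-(a_nx)\cos x\,dx,&\alpha=1,\\[2pt]
0,&\alpha>1.
\end{cases}
\]
We define the functions $\psi$ and $J$ for $t>0$, and extend them to $t<0$ by
$\psi(-t)=\overline{\psi(t)}$ and $J(-t)=\overline{J(t)}$. The limit law has distribution function
$H_\alpha$ and characteristic function $h_\alpha=e^\psi$, where
\begin{equation}\label{psi}
\psi(t)=\begin{cases}
-c\,\Gamma(1-\alpha)\big(\cos\frac{\pi\alpha}2-i(2p-1)\sin\frac{\pi\alpha}2\big)t^\alpha,&\alpha\ne1,\\[2pt]
-c\,t\big(\frac\pi2+i(2p-1)\log t\big),&\alpha=1 .
\end{cases}
\end{equation}
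Let $d_a=\int_0^\infty x^{-a}\sin x\,dx$. For $1<a<2$ put
\[
\mathcal A_a(t)=d_at^a,\qquad \mathcal B_a(t)=\frac{d_{a-1}t^a-e_at}{a-1},
\]
where $e_a=1$, $d_{a-1}$ or $0$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. At $a=\alpha-\rho$, set
\begin{equation}\label{AB}
(A_\rho,B_\rho)=\begin{cases}
\big(\frac c\rho\mathcal A_a,\ \ c\big(\frac{2p-1}\rho+2q\big)\mathcal B_a\big),&\rho<0,\\[3pt]
\big(-\partial_a\mathcal A_a,\ \ -(2p-1)\partial_a\mathcal B_a+2q\mathcal B_a\big),&\rho=0 .
\end{cases}
\end{equation}
These are the functions $A_\rho,B_\rho$ of \cite{ML} in condensed form. Let
\[
(l_n,J)=\big(A(a_n),\,A_\rho+iB_\rho\big)\ \text{ if }\rho>-\alpha,\qquad
(l_n,J)=\big(1/n,\,\psi^2/2\big)\ \text{ if }\rho<-\alpha,
\]
and
\[
M(s)=\frac1{2\pi}\int_\R\frac{e^{-its}}{it}J(t)h_\alpha(t)\,dt,\qquad
N(s)=\frac1{2\pi}\int_\R\frac{e^{-its}}{-it}\psi(t)h_\alpha(t)\,dt .
\]
Finally, under Condition~\ref{C5}, let $Qf(x)=\int f(g\cdot x)\,d\tilde\mu(g)$ and
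\begin{equation}\label{delta}
\delta(f)=\sum_{k\ge0}\big(\nu(QP^kf)-\nu(f)\big).
\end{equation}

\begin{theorem}[Exact rate of convergence]\label{T2}
Assume Conditions~\ref{C3} and~\ref{C4}, and let $f:\Sp\to\mathbb C$ be Lipschitz for the Euclidean
distance. Uniformly in $s\in\R$ and $x\in\Sp$, the quantity
\[
l_n^{-1}\Big(\E\big[f(X_n^x)\mathbf 1_{\{S_n^x/a_n-b_n\le s\}}\big]-\nu(f)H_\alpha(s)\Big)
\]
converges
\begin{enumerate}
\item to $\nu(f)M(s)$, if $\rho>-\alpha$;
\item to $\nu(f)M(s)+\delta(f)N(s)$, if $\rho<-\alpha$ and Condition~\ref{C5} holds.
\end{enumerate}
In the second case $\delta$ is a bounded linear form on Lipschitz functions, and
$\delta(f)\mathbf 1=\Delta f$, where $\Delta=\lim_n\sum_{k<n}P^{n-1-k}(Q-P)P^k$.
\end{theorem}

This is \cite[Theorem~1.2]{ML}.

\begin{remark}\label{rem-sign}
For $\alpha=1$, the term $i(2p-1)\log t$ of \eqref{psi} is printed in \cite{ML} with the opposite sign.
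Lemma~\ref{L-scalar} shows that \eqref{psi} is the correct limit.
\end{remark}

Several ideas below are borrowed. The contraction in Lemma~\ref{L-contr} is that of
Birkhoff~\cite{B} and Hennion~\cite{H}. The inequality \eqref{DF} is of Doeblin--Fortet type~\cite{DF},
and its proof follows \cite[Theorem~3.2]{HH}. The comparison with $Z$ also comes from \cite{HH}, whose
Proposition~3.1 applies the identity \eqref{mean} to an eigenfunction. Cancellation between two
branches, used in Lemma~\ref{L-nonarith}, is familiar from Dolgopyat's work~\cite{D}, and the passage to general $k$ in \eqref{LLT} goes
back to Stone~\cite{S}. Lemma~\ref{L-scalar} reproves the expansion of \cite{dHP}, and
Lemma~\ref{L-jump} is an averaged form of the expansion of $P_t-P$ in \cite{ML}.

\section{The transfer operator $P_t$ and the proof of Theorem~\ref{T1}}

Conditions~\ref{C1} and~\ref{C2} are in force in this section. The letter $C$ denotes constants that may
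change from line to line and do not depend on $n$, $t$ or $x$. Let
\[
P_tf(x)=\E\big[e^{itS_1^x}f(X_1^x)\big],\qquad\text{so that}\qquad
P_t^nf(x)=\E\big[e^{itS_n^x}f(X_n^x)\big].
\]
With $\ell(g)=|\log\|g\||+|\log\iota(g)|$, put
\[
\phi(t)=\E e^{itZ},\qquad \omega(t)=1-|\phi(t)|,\qquad \epsilon(t)=\E\min\big(2,|t|\ell(A_1)\big).
\]
Since $|\sigma(g,x)|\le\ell(g)$ and $\|P_tf\|_\infty\le\|f\|_\infty$, we have
\begin{equation}\label{trivial}
\E|e^{itZ}-1|\le\epsilon(t),\qquad \|P_t^nf-P_s^nf\|_\infty\le n\,\epsilon(t-s)\|f\|_\infty .
\end{equation}
By Condition~\ref{C2}, $\E\,\ell(A_1)^\beta<\infty$ for $0<\beta<\alpha$. Hence
\begin{equation}\label{beta}
\epsilon(t)\le C|t|^\beta\qquad\text{for every }\beta\in(0,1]\text{ with }\beta<\alpha .
\end{equation}

The first lemma provides a seminorm which $P$ contracts in a single step.

\begin{lemma}\label{L-contr}
There are $r\in(0,1)$ and a seminorm $[\,\cdot\,]$, finite on Euclidean Lipschitz functions, such that
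every $f$ in $\cL=\{f\text{ measurable}:[f]<\infty\}$ satisfies $\|f-\nu(f)\|_\infty\le[f]$ and
\begin{equation}\label{DF}
[P_tf]\le r[f]+\eta(t)\|f\|_\infty,\qquad\text{where}\quad
\eta(t)=\frac2{1-r}\Big(|t|+\E\min\Big(2,|t|\log\frac{\|A_1\|}{\iota(A_1)}\Big)\Big).
\end{equation}
In particular $\|P^nf-\nu(f)\|_\infty\le[P^nf]\le r^n[f]$.
\end{lemma}

\begin{proof}
For nonzero $x,y\in\R^d_+$, let $m(x,y)$ be the largest $m$ with $x\ge my$ entrywise. The number
$\dd(x,y)=1-m(x,y)m(y,x)$ depends only on the directions of $x$ and $y$. Let $x,y\in\Sp$,
$m=m(x,y)$ and $m'=m(y,x)$. Then $x=my+z$ with $z\ge0$ and $|z|=1-m\le\dd(x,y)$. This and the
symmetric relation give
\[
|x-y|\le2\dd(x,y),\qquad |\sigma(g,x)-\sigma(g,y)|\le-\log(1-\dd(x,y)).
\]
Let $\gamma=\gamma(g)$ be the smallest entry of $g$ divided by the largest. Then
$gz\ge\gamma(1-m)gy$, so $m(gx,gy)\ge m+\gamma(1-m)$. Likewise $m(gy,gx)\ge m'+\gamma(1-m')$. The
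product of these two bounds is at least $mm'+\gamma^2(1-mm')$, whence
\begin{equation}\label{birk}
\dd(g\cdot x,g\cdot y)\le(1-\gamma(g)^2)\,\dd(x,y).
\end{equation}
Since $\E\gamma(G_{n_0})^2>0$, cutting $G_n$ into blocks of length $n_0$ gives
$\sum_{n\ge0}\E\dd(X_n^x,X_n^y)\le C_0\dd(x,y)$ for some $C_0>1$. Put $r=1-1/C_0$ and
\[
D(x,y)=\frac1{C_0}\sum_{n\ge0}\E\dd(X_n^x,X_n^y),\qquad [f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{D(x,y)} .
\]
Then $\dd/C_0\le D\le\dd\le1$, which proves the first two assertions. Also
$\E D(X_1^x,X_1^y)=D(x,y)-\dd(x,y)/C_0\le rD(x,y)$. Therefore
\[
|P_tf(x)-P_tf(y)|\le r[f]D(x,y)+\|f\|_\infty\E\min\big(2,|t||S_1^x-S_1^y|\big).
\]
If $\dd(x,y)\le1/2$, use $|S_1^x-S_1^y|\le2\dd(x,y)$. Otherwise use
$|S_1^x-S_1^y|\le\log(\|A_1\|/\iota(A_1))$ and $1\le2\dd(x,y)$. In both cases the last expectation is at most
$\eta(t)D(x,y)$.
\end{proof}

We give $\cL$ the norm $\|f\|_\cL=\|f\|_\infty+[f]$. Up to an equivalent norm it is the space used in
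\cite{HH,ML}. The second lemma collects what we need about $Z$.

\begin{lemma}\label{L-Z}
\begin{enumerate}
\item There are $a_n\to\infty$ and $b_n\in\R$ such that $\phi_n(t):=e^{-itb_n}\phi(t/a_n)^n$ converges to
the characteristic function $h_\alpha(t)$ of an $\alpha$-stable law.
\item As $t\to0$, $\omega(t)=|t|^{\alpha+o(1)}$ and
$\zeta(t):=\epsilon(t)+\eta(t)+\epsilon(t)\eta(t)/\omega(t)\to0$.
\item For any sequences as in Part 1, $a_n=n^{1/\alpha+o(1)}$, and there are $\tau,c_1,C>0$ such that for
large $n$ and $|t|\le\tau a_n$,
\begin{equation}\label{K}
e^{-n\omega(t/a_n)/4}\le\cK(t):=C\exp(-c_1|t|^{\alpha/2}).
\end{equation}
In particular $|\phi_n(t)|\le\cK(t)$ in this range, and $|h_\alpha|\le\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ has positive entries, then $\log\min_ix_i\le\sigma(g,x)-\log\|g\|\le0$, and so
$u^\alpha\PP[\pm S_1^x>u]/L(u)\to c_\pm$. These ratios are bounded uniformly in $x$ for large $u$, because
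$\iota(g)\le|gx|\le\|g\|$. Integrating against $\nu$ gives $\PP[\pm Z>u]=(c_\pm+o(1))u^{-\alpha}L(u)$.
By the classical theory \cite[Section~2.6]{IL}, a variable with such tails is in the domain of
attraction of an $\alpha$-stable law, and $\omega$ is regularly varying at $0$ with index $\alpha$.

Both $\epsilon$ and $\eta$ are $O(|t|^\beta)$ near $0$, with $\beta$ as in \eqref{beta}. If $\alpha<2$,
choosing $2\beta>\alpha$ gives $\epsilon\eta=o(\omega)$. If $\alpha=2$, take $\beta=1$. Then $Z$ has infinite
variance and $2\omega(t)\ge\E[1-\cos t(Z-Z')]$, with $Z'$ an independent copy of $Z$. So
$\omega(t)/t^2\to\infty$ by Fatou's lemma, and again $\epsilon\eta=o(\omega)$.

Finally $n\omega(1/a_n)\to-\log|h_\alpha(1)|>0$, and Potter's bound \cite[Proposition~B.1.9]{dHF} gives
$\omega(t/a_n)\ge\frac12|t|^{\alpha/2}\omega(1/a_n)$ for $1\le|t|\le\tau a_n$. This proves Part 3.
\end{proof}

We now come to the main estimate. Since $X_1$ has law $\nu$, every $u\in\cL$ satisfies
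\begin{equation}\label{mean}
\nu(P_tu)=\phi(t)\nu(u)+\cE_t(u),\qquad
\cE_t(u):=\E\big[(e^{itZ}-1)(u(X_1)-\nu(u))\big],
\end{equation}
and $|\cE_t(u)|\le\epsilon(t)\|u-\nu(u)\|_\infty\le\epsilon(t)[u]$. By iteration,
\begin{equation}\label{telescope}
\nu(P_t^nf)-\phi(t)^n\nu(f)=\sum_{k<n}\phi(t)^{n-1-k}\cE_t(P_t^kf).
\end{equation}

\begin{proposition}\label{P-main}
There are $\tau,C>0$ and $\kappa\in(0,1)$ such that for $0<|t|\le\tau$, $n\ge0$ and $\|f\|_\cL\le1$,
\begin{align}
[P_t^nf]&\le\kappa^n+C\eta(t),\label{osc}\\
\|P_t^nf-\phi(t)^nP^nf\|_\infty&\le2\min\big(\kappa^n,n\epsilon(t)\big)+C\zeta(t)e^{-n\omega(t)/4}.\label{comp}
\end{align}
\end{proposition}

\begin{proof}
We omit the argument $t$. Let $B=3/(1-r)$, $\kappa=r+1/B=1-2/B$ and $\theta=1-\omega/2$. By
Lemma~\ref{L-Z} we can choose $\tau$ so that for $0<|t|\le\tau$,
\[
\eta\le1/B,\qquad B\epsilon\eta\le\omega/2,\qquad \kappa+1/B\le\theta<1 .
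\]
Put $m_n=|\nu(P_t^nf)|$ and $s_n=[P_t^nf]$. Since $\|P_t^nf\|_\infty\le m_n+s_n$, the relations \eqref{mean} and
\eqref{DF} give
\begin{equation}\label{system}
m_{n+1}\le(1-\omega)m_n+\epsilon s_n,\qquad s_{n+1}\le\eta m_n+\kappa s_n .
\end{equation}
Add $B\epsilon$ times the second inequality to the first:
\[
m_{n+1}+B\epsilon s_{n+1}\le(1-\omega+B\epsilon\eta)m_n+(\kappa+1/B)B\epsilon s_n\le\theta(m_n+B\epsilon s_n).
\]
Thus $m_n\le C\theta^n$. As $\sum_{k<n}\kappa^k\theta^{n-1-k}\le B\theta^n$, the second inequality
in \eqref{system} now yields $s_n\le\kappa^n+C\eta\theta^n$, which contains \eqref{osc}. It follows that the sum in
\eqref{telescope} has modulus at most
\[
\epsilon\sum_{k<n}\theta^{n-1-k}(\kappa^k+C\eta\theta^k)\le C(\epsilon+n\epsilon\eta)\theta^n .
\]
The functions $P_t^nf$ and $P^nf$ differ from their means by at most $s_n$ and $r^n$. So the left side of
\eqref{comp} is at most $2\kappa^n+C(\eta+\epsilon+n\epsilon\eta)\theta^n$, and
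$n\theta^n\le ne^{-n\omega/2}\le4\omega^{-1}e^{-n\omega/4}$. It is also at most $2n\epsilon$, by \eqref{trivial}.
\end{proof}

The last lemma deals with frequencies away from $0$.

\begin{lemma}\label{L-nonarith}
Suppose that $\mu$ is not arithmetic, and let $I\subset\R\setminus\{0\}$ be compact. There are $C>0$ and
$\varrho<1$ such that $\|P_t^nf\|_\infty\le C\varrho^n\|f\|_\cL$ for all $t\in I$, $n\ge0$ and $f\in\cL$.
\end{lemma}

\begin{proof}
By compactness and complex conjugation, it suffices to treat a neighbourhood of a fixed $t>0$. Let $\Sigma_n$
be the set of products of $n$ elements of $\supp\mu$; it lies in the support of the law of $G_n$. Fix
$a\in\Sigma_{n_0}$ with $a>0$. By the Perron--Frobenius theorem, $\lambda^{-j}a^j\to vw^T$, where $v=v_a$,
$av=\lambda v$, and $w$ has positive entries.

(1) We claim that $\langle w,gv\rangle^{it}\ne\langle w,g'v\rangle^{it}$ for some $n$ and some $g,g'\in\Sigma_n$.
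Suppose instead that $\langle w,gv\rangle^{it}$ has a constant value $c_n$ on each $\Sigma_n$. For
$g\in\Sigma_n$ and $g'\in\Sigma_m$, the products $ga^jg'$ and $gg'a^j$ have the same length, so
\[
\langle w,g\lambda^{-j}a^jg'v\rangle^{it}=\langle w,gg'\lambda^{-j}a^jv\rangle^{it}=c_{n+m}.
\]
Letting $j\to\infty$ gives $c_nc_m=c_{n+m}$. Hence
\[
\langle w,bx\rangle^{it}=c_1\langle w,x\rangle^{it}\qquad\text{for all }b\in\supp\mu,
\]
first for $x=g\cdot v$ with $g\in\bigcup_n\Sigma_n$, and then for $x$ in the closure $Y$ of these points. The set $Y$ contains $v$ and
is $\Gamma_\mu$-invariant, so it contains $v_g=\lim_jg^j\cdot v$ for every positive $g\in\Gamma_\mu$. Thus
$Y\supset\Lambda(\Gamma_\mu)$, and \eqref{arith} holds with $e^{i\theta}=c_1$ and
$\vartheta(x)=t\log\langle w,x\rangle$. This contradiction proves the claim.

(2) Choose $B\ge4\eta(s)/(1-r)$ for all $|s-t|\le1$, and let $\|f\|_*=\max(\|f\|_\infty,[f]/B)$. For positive
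matrices $b,b'$ put
\[
\Theta(b,b')=\max_{x\in\Sp}\Big(\big|e^{it\sigma(b,x)}+e^{it\sigma(b',x)}\big|+B\,\dd(b\cdot x,b'\cdot x)\Big).
\]
This function is continuous, and unchanged when $b$ and $b'$ are multiplied by the same positive number.
For $\|f\|_*\le1$ and all $x$,
\begin{equation}\label{pair}
\big|e^{it\sigma(b,x)}f(b\cdot x)+e^{it\sigma(b',x)}f(b'\cdot x)\big|\le\Theta(b,b').
\end{equation}
Take $g,g'$ from (1). Since $\lambda^{-2j}a^jga^j\to\langle w,gv\rangle vw^T$, and likewise for $g'$,
\[
\Theta(a^jga^j,a^jg'a^j)\to\big|\langle w,gv\rangle^{it}+\langle w,g'v\rangle^{it}\big|<2 .
\]
Fix $j\ge1$ so large that the left side is less than $2$ and that $n_1=n+2jn_0$ satisfies $r^{n_1}\le1/4$. For two
independent copies of $G_{n_1}$, the event that both are positive and $\Theta<2$ then has positive
probability. The left side of \eqref{pair} never exceeds $2$, so taking expectations gives
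$\|P_t^{n_1}f\|_\infty\le\varrho_1\|f\|_*$ with $\varrho_1<1$. By \eqref{trivial} this persists for $P_s^{n_1}$ with $s$ near $t$, with a
slightly larger $\varrho_1<1$. Iterating \eqref{DF} also gives $[P_s^{n_1}f]\le\frac B2\|f\|_*$. So
$P_s^{n_1}$ contracts $\|\cdot\|_*$ by the factor $\max(\varrho_1,1/2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $a_n,b_n,h_\alpha$ from Lemma~\ref{L-Z}. For $f\in\cL$ let
\[
\Phi_n(t,x)=e^{-itb_n}P_{t/a_n}^nf(x)=\E\big[e^{it(S_n^x/a_n-b_n)}f(X_n^x)\big].
\]
By \eqref{comp} and Lemma~\ref{L-Z}, $\sup_x|\Phi_n(t,x)-\nu(f)h_\alpha(t)|$ tends to $0$ for each $t$, and is at most
$C\kappa^n+C\cK(t)$ for $|t|\le\tau a_n$. Taking $f(x)=e^{i\langle\xi,x\rangle}$, $\xi\in\R^d$, we get the
convergence in law from L\'evy's theorem.

Now let $\mu$ be non-arithmetic. Dominated convergence on $|t|\le\tau a_n$, and Lemma~\ref{L-nonarith} on
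the rest, give for every $l>0$
\[
\int_{|t|\le la_n}\sup_x|\Phi_n(t,x)-\nu(f)h_\alpha(t)|\,dt\to0 .
\]
Suppose that $k$ is continuous and integrable, and that $\hat k(t)=\int e^{-itu}k(u)du$ vanishes outside $[-l,l]$.
By Fourier inversion, the difference in \eqref{LLT} equals
\[
\frac1{2\pi}\int_{|t|\le la_n}e^{ity/a_n}\hat k(t/a_n)\big(\Phi_n(t,x)-\nu(f)h_\alpha(t)\big)dt .
\]
So \eqref{LLT} holds for such $k$ and for $f\in\cL$.

This applies to the Fej\'er kernels $\cF_R(u)=(1-\cos Ru)/(\pi Ru^2)$. Taking $f=1$ and $k=\cF_1$ shows that
$a_n\PP[y\le S_n^x\le y+1]\le C$ for all $n,x,y$. Hence both terms in \eqref{LLT} are bounded by
$C\|f\|_\infty\|k\|_W$, where $\|k\|_W=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|k|$, and \eqref{LLT} passes to limits in these two
norms. If $k$ is continuous with compact support, then $\|k(\cdot-u)-k\|_W$ is bounded in $u$ and tends to $0$ with $u$, so
$\|k*\cF_R-k\|_W\to0$ as $R\to\infty$. This gives \eqref{LLT} for such $k$ and all continuous $f$. We may assume
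$f\ge0$. A Riemann integrable $k$ with compact support lies between two continuous compactly supported
functions with arbitrarily close integrals, and $p_\alpha$ is bounded, so \eqref{LLT} holds for it too.
Finally, a directly Riemann integrable function is the $\|\cdot\|_W$-limit of its truncations.
\end{proof}

\begin{remark}\label{rem-nec}
Non-arithmeticity is necessary for \eqref{LLT}. In the notation of Lemma~\ref{L-nonarith},
$g\cdot v=\lim_jv_{ga^j}$, so $\Lambda(\Gamma_\mu)$ equals the invariant set $Y$. If \eqref{arith} holds,
iterating it from $x=v_g$ shows that the Perron eigenvalue of a positive $g\in\Sigma_n$ satisfies
$\lambda_g^{it}=e^{in\theta}$. For any $g\in\Sigma_n$ we have $\lambda_{ga^j}/\lambda^j\to\langle w,gv\rangle$. Hence
$t(S_n^v+\log\langle w,X_n^v\rangle)\in n\theta+2\pi\mathbb Z$ almost surely. For $f,k\ge0$ with small supports and
$\nu(f)\int k>0$, the expectation in \eqref{LLT} at $x=v$ then vanishes for some $y$ in every interval of
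length $2\pi/t$, which contradicts \eqref{LLT}.
\end{remark}

\section{The proof of Theorem~\ref{T2}}

From now on we assume Conditions~\ref{C3} and~\ref{C4}, with $\rho\ne-\alpha$, and $a_n,b_n,h_\alpha$ are those of
Section~1.2. Condition~\ref{C3} gives $\iota(g)\le|gx|\le\|g\|\le K\iota(g)$. Hence Conditions~\ref{C1} and~\ref{C2} hold, with
$L(y)=y^\alpha T_+(y)$, and
\begin{equation}\label{FKbounds}
\big|Z-\log\|A_1\|\big|\le\log K,\qquad \eta(t)\le C|t| .
\end{equation}
The first limit in Condition~\ref{C4} reads
\begin{equation}\label{ERV}
\frac{L(yx)-L(y)}{L(y)A(y)}\to\frac{x^\rho-1}\rho .
\end{equation}
We use three standard consequences of such a relation \cite[Theorems~B.2.1, B.2.2 and B.2.18]{dHF}.
\begin{itemize}
\item[(R1)] $|A|$ is regularly varying with index $\rho$.
\item[(R2)] If $\rho<0$, then $L(y)\to c\in(0,\infty)$ and $L(y)-c\sim cA(y)/\rho$.
\item[(R3)] If $\rho=0$, then \eqref{ERV} is locally uniform in $x$. For each $\varepsilon>0$, its left side is
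$O(\max(x^\varepsilon,x^{-\varepsilon}))$ when $y$ and $yx$ are large enough.
\end{itemize}
In particular $n=a_n^{\alpha+o(1)}$ and $|A(a_n)|=a_n^{\rho+o(1)}$. The constraint $1<\alpha-\rho<2$ has the
following consequences.
\begin{itemize}
\item If $\rho>-\alpha$, then $0\le-\rho<\min(\alpha,2-\alpha)\le1$.
\item If $\rho<-\alpha$, then $\alpha<1$. Also $T_+(y)\le Cy^{-\alpha}$, which gives $\epsilon(t)\le C|t|^\alpha$ and, by dominated
convergence, $b_n\to0$.
\end{itemize}
In both cases $1/a_n=o(l_n)$. We take $\tau$ small enough for the estimates of Section~2, and so that
$\epsilon(\tau)\le1/2$.

\subsection{Auxiliary lemmas}

The first lemma concerns $Z$ alone. The condition $1<\alpha-\rho<2$ makes its error terms absolutely
convergent integrals, so that dominated convergence is all that is needed.

\begin{lemma}\label{L-scalar}
We have $\phi_n(t)=e^{-itb_n}\phi(t/a_n)^n\to h_\alpha(t)$ for every $t$, and
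\[
\int_{|t|\le\tau a_n}\big|\phi_n(t)-h_\alpha(t)+l_nJ(t)h_\alpha(t)\big|\frac{dt}{|t|}=o(l_n).
\]
If $\rho<-\alpha$, then also $n(\phi(t/a_n)-1)\to\psi(t)$.
\end{lemma}

\begin{proof}
By symmetry let $t>0$. Put $a=\alpha-\rho$ and $c'=c(2p-1)$.

(1) \emph{An exact formula.} Let $\chi(x)$ be $\mathbf 1_{\{x\le1\}}$, $\cos x$ or $1$ according as $\alpha<1$, $\alpha=1$
or $\alpha>1$. Let $\chi_0=0$ if $\alpha<1$ and $\chi_0=\chi$ otherwise. As improper integrals,
\begin{align*}
n(\phi(t/a_n)-1)&=t\int_0^\infty\big(-\sin(tx)\,nT_+(a_nx)+i\cos(tx)\,nT_-(a_nx)\big)dx,\\
\psi(t)&=t\int_0^\infty\big(-c\sin(tx)+ic'(\cos(tx)-\chi_0(x))\big)x^{-\alpha}dx,\\
b_n&=\int_0^\infty\big(\chi(x)\,nT_-(a_nx)-c'(\chi(x)-\chi_0(x))x^{-\alpha}\big)dx .
\end{align*}
The first line is an integration by parts. The second consists of the usual Gamma integrals and, for $\alpha=1$, of
$\int_0^\infty(\cos tx-\cos x)\,dx/x=-\log t$. The third is the definition of $b_n$, with
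$\int_0^\infty T_-=\E Z=0$ if $\alpha>1$. Subtracting, we get
\begin{equation}\label{exact}
n(\phi(t/a_n)-1)-itb_n-\psi(t)=-A(a_n)\,I_t(u_n,v_n),
\end{equation}
where
\begin{gather*}
I_t(u,v)=t\int_0^\infty\big(\sin(tx)u(x)+i(\chi(x)-\cos(tx))v(x)\big)dx,\\
u_n(x)=\frac{nT_+(a_nx)-cx^{-\alpha}}{A(a_n)},\qquad v_n(x)=\frac{nT_-(a_nx)-c'x^{-\alpha}}{A(a_n)} .
\end{gather*}

(2) \emph{The limit of $I_t(u_n,v_n)$.} If $\rho<0$, then $u_n(x)=x^{-\alpha}(L(a_nx)-c)/A(a_n)$, which tends to
$u(x)=(c/\rho)x^{-a}$ by (R1) and (R2). If $\rho=0$, then $nT_+(a_nx)\le1\le nT_+(a_n/x)$ for all $x>1$. Letting
$x\downarrow1$ and using the uniformity in (R3), we find $nT_+(a_n)=1+o(A(a_n))$. Hence
\[
u_n(x)=x^{-\alpha}\Big(nT_+(a_n)\frac{L(a_nx)-L(a_n)}{L(a_n)A(a_n)}+\frac{nT_+(a_n)-1}{A(a_n)}\Big)\to u(x)=x^{-\alpha}\log x .
\]
In both cases $T_-(y)=T_+(y)\big(2p-1+(2q+o(1))A(y)\big)$, so $v_n\to v=(2p-1)u+2qcx^{-a}$.

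Fix $\varepsilon>0$ with $1<a-\varepsilon<a+\varepsilon<2$. The same formulas, with Potter's bounds and (R3), give
\[
|u_n(x)|+|v_n(x)|\le C\big(x^{-a-\varepsilon}+x^{-a+\varepsilon}\big)
\]
for large $n$ and $a_nx\ge y_0$, where $y_0$ is a constant. This bound also holds for $a_nx<y_0$, since there
\[
|u_n(x)|+|v_n(x)|\le C\frac{n+x^{-\alpha}}{|A(a_n)|}\le C\big(a_n^{a+\varepsilon}+x^{-\alpha}a_n^{\varepsilon-\rho}\big)\le Cx^{-a-\varepsilon}.
\]
Moreover $|\sin(tx)|+|\chi(x)-\cos(tx)|\le3\min(1,tx)+2\min(1,x)$. Therefore
\[
|I_t(u_n,v_n)|\le C(t+t^2),\qquad I_t(u_n,v_n)\to I_t(u,v).
\]
Now $I_t(x^{-a},0)=\mathcal A_a(t)$ and, after an integration by parts, $I_t(0,x^{-a})=i\mathcal B_a(t)$. Since
$x^{-a}\log x=-\partial_ax^{-a}$, the definition \eqref{AB} says that $I_t(u,v)=A_\rho(t)+iB_\rho(t)$.

(3) \emph{Conclusion.} For $t\le\tau a_n$ let $\Psi_n(t)=n\log\phi(t/a_n)-itb_n-\psi(t)$. By \eqref{exact},
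\[
\Psi_n(t)=-A(a_n)I_t(u_n,v_n)-\frac n2\big(\phi(t/a_n)-1\big)^2\big(1+O(\epsilon(t/a_n))\big).
\]
If $\rho>-\alpha$, we can take $2\beta>a$ in \eqref{beta}. The last term is then
$O(na_n^{-2\beta}t^{2\beta})=o(l_n)t^{2\beta}$. If $\rho<-\alpha$, then $A(a_n)=o(1/n)$ and the last term is
$O(t^{2\alpha}/n)$; also $n(\phi(t/a_n)-1)\to\psi(t)$ by \eqref{exact}, as $b_n\to0$. In both cases
\[
\Psi_n(t)/l_n\to-J(t),\qquad|\Psi_n(t)|\le C|l_n|(t^{\alpha/2}+t^2).
\]
Thus $\phi_n=h_\alpha e^{\Psi_n}\to h_\alpha$ and $(\phi_n-h_\alpha)/l_n\to-Jh_\alpha$. In particular \eqref{K} applies, and
$|\phi_n-h_\alpha|\le|\Psi_n|\max(|\phi_n|,|h_\alpha|)\le|\Psi_n|\cK$. Dominated convergence finishes the proof.
\end{proof}

The second lemma reduces Theorem~\ref{T2} to an estimate on
\[
R_n(t,x)=e^{-itb_n}\big(P_{t/a_n}^nf(x)-\phi(t/a_n)^nP^nf(x)\big)=\Phi_n(t,x)-\phi_n(t)P^nf(x).
\]
By linearity we may assume that $f$ is real and $f\ge1$.

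\begin{lemma}\label{L-smooth}
Suppose that, for some $\delta\in\R$,
\begin{equation}\label{goal}
\int_{|t|\le\tau a_n}\sup_x\big|R_n(t,x)-l_n\delta\,\psi(t)h_\alpha(t)\big|\frac{dt}{|t|}=o(l_n).
\end{equation}
Then the quantity in Theorem~\ref{T2} converges to $\nu(f)M(s)+\delta N(s)$, uniformly in $s$ and $x$.
\end{lemma}

\begin{proof}
Esseen's lemma \cite[Section~XVI.3, Lemma~1]{F} states the following. If $U$ is a positive multiple of a distribution function, and
$V$ is real, has the same limits at $\pm\infty$ and has a bounded derivative, then for $R>0$
\[
\|U-V\|_\infty\le2\|(U-V)*\cF_R\|_\infty+\frac{24\|V'\|_\infty}{\pi R}.
\]
Take $R=\tau a_n$, $m=P^nf(x)$,
\[
U(s)=\E\big[f(X_n^x)\mathbf 1_{\{S_n^x/a_n-b_n\le s\}}\big],\qquad V=m(H_\alpha+l_nM)+l_n\delta N .
\]
The functions $M$ and $N$ are real, have bounded derivatives, and vanish at $\pm\infty$ by the Riemann--Lebesgue lemma.
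So Esseen's lemma applies, and its last term is $O(1/a_n)=o(l_n)$. Fourier inversion for $U-mH_\alpha$, and Fubini's
theorem for $M$ and $N$, give
\[
(U-V)*\cF_R(s)=\frac1{2\pi}\int_{-R}^Re^{-its}\,
\frac{(R_n-l_n\delta\psi h_\alpha)+m(\phi_n-h_\alpha+l_nJh_\alpha)}{-it}\Big(1-\frac{|t|}R\Big)dt .
\]
This is uniformly $o(l_n)$, by \eqref{goal} and Lemma~\ref{L-scalar}. Finally $m=\nu(f)+O(r^n)$.
\end{proof}

To check \eqref{goal} we start from \eqref{comp} and \eqref{K}, which give
\begin{equation}\label{Rn}
\sup_x|R_n(t,x)|\le C\sqrt{n\kappa^n\epsilon(t/a_n)}+C\zeta(t/a_n)\cK(t),\qquad 0<|t|\le\tau a_n .
\end{equation}
By \eqref{beta}, the integral of the first term against $dt/|t|$ is $O(\sqrt{n\kappa^n})=o(l_n)$.

\subsection{Proof of Theorem~\ref{T2} for the case $\rho>-\alpha$}

Choose $\beta'$ with $-\rho<\beta'<\min(\alpha,2-\alpha)$. We have $\epsilon(t)\le C|t|^\beta$, $\eta(t)\le C|t|$ and
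$\omega(t)=|t|^{\alpha+o(1)}$. Taking $\beta=1$ if $\alpha>1$, and $\beta'<\beta<\alpha$ otherwise, we get
$\zeta(t)\le C|t|^{\beta'}$. So the integral of the second term of \eqref{Rn} against $dt/|t|$ is
$O(a_n^{-\beta'})=o(A(a_n))$. Thus \eqref{goal} holds with $\delta=0$. \qed

\subsection{Proof of Theorem~\ref{T2} for the case $\rho<-\alpha$}

We now assume Condition~\ref{C5}. Here $\alpha<1$, $a_n=n^{1/\alpha}$ and $n/a_n\to0$. The extra term of the theorem
comes from the sum \eqref{telescope}, whose terms are computed by the next lemma.

\begin{lemma}\label{L-jump}
For every continuous $u$ on $\Sp$ and every $t\ne0$,
$\ n\,\cE_{t/a_n}(u)\to\psi(t)\big(\nu(Qu)-\nu(u)\big)$.
\end{lemma}

\begin{proof}
Let $V=u(X_1)-\nu(Qu)$. Then
\[
\cE_t(u)=\E[(e^{itZ}-1)V]+(\phi(t)-1)\big(\nu(Qu)-\nu(u)\big).
\]
In view of Lemma~\ref{L-scalar}, it suffices to prove that $\E[(e^{itZ}-1)V]=o(|t|^\alpha)$ as $t\to0$.

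The matrices of norm one satisfying the inequality of Condition~\ref{C3} form a compact set, which carries $\tilde\mu$ and the law of
$A_1/\|A_1\|$. On this set $g\mapsto\int u(g\cdot x)\,d\nu(x)$ is continuous, and its $\tilde\mu$-integral is
$\nu(Qu)$. So Condition~\ref{C5} gives $\E[V\mid\log\|A_1\|>m]\to0$. By \eqref{FKbounds} and $T_+(y)\sim cy^{-\alpha}$, the events
$\{Z>s\}$ and $\{\log\|A_1\|>\lfloor s\rfloor\}$ differ by a set of probability $o(s^{-\alpha})$. Hence
$\E[V;Z>s]=o(s^{-\alpha})$ as $s\to\infty$. Fix $R>0$ and put $y=R/|t|$. Then
\[
\E[(e^{itZ}-1)V;Z>0]=it\int_0^ye^{its}\,\E[V;s<Z\le y]\,ds+O(\PP[Z>y]).
\]
As $\alpha<1$, the first term is $|t|\,o(y^{1-\alpha})=o(|t|^\alpha)$. The second is at most $CR^{-\alpha}|t|^\alpha$, and $R$ is
arbitrary. The event $\{Z<0\}$ is treated in the same way.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T2}]
The $k$-th term of \eqref{delta} equals $\nu(Q(P^kf-\nu(f)))$ and has modulus at most $r^k[f]$. So $\delta$ is a
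bounded linear form on $\cL$. By \eqref{birk}, $Q$ is bounded on $\cL$, and therefore
$\|(Q-P)P^kf\|_\cL\le Cr^k\|f\|_\cL$. Replacing $P^{n-1-k}$ by $\nu(\cdot)\mathbf 1$ in
$\sum_{k<n}P^{n-1-k}(Q-P)P^k$ thus changes this sum by $O(nr^n)$ in operator norm. This shows that $\Delta$ exists
and that $\Delta f=\delta(f)\mathbf 1$.

It remains to prove \eqref{goal} with $\delta=\delta(f)$. From $\epsilon(t)\le C|t|^\alpha$, $\eta(t)\le C|t|$ and
$\omega(t)=|t|^{\alpha+o(1)}$ we get $\zeta(t)\le C|t|^\alpha$. The second term of \eqref{Rn} is therefore at most
$Cn^{-1}|t|^\alpha\cK(t)$. By dominated convergence, it is enough to show that for each fixed $t\ne0$,
\begin{equation}\label{last}
nR_n(t,x)\to\delta(f)\psi(t)h_\alpha(t)\qquad\text{uniformly in }x .
\end{equation}
Write $t_n=t/a_n$; constants may now depend on $t$. By \eqref{osc} and \eqref{FKbounds},
$[P_{t_n}^kf]\le C(\kappa^k+1/a_n)$ for all $k$. In particular $P_{t_n}^nf$ and $P^nf$ are within $o(1/n)$ of their means, and
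\eqref{telescope} gives, uniformly in $x$,
\[
nR_n(t,x)=\sum_{k<n}e^{-itb_n}\phi(t_n)^{n-1-k}\;n\,\cE_{t_n}(P_{t_n}^kf)+o(1).
\]
Since $n\epsilon(t_n)\le C$, the terms with $k\ge k_0$ contribute at most $C(\kappa^{k_0}+n/a_n)$. For fixed $k$, we have
$e^{-itb_n}\phi(t_n)^{n-1-k}\to h_\alpha(t)$ and $n|\cE_{t_n}(u)|\le C\|u\|_\infty$, while $P_{t_n}^kf$ converges uniformly to the
continuous function $P^kf$. So by Lemma~\ref{L-jump} the $k$-th term tends to
$h_\alpha(t)\psi(t)\big(\nu(QP^kf)-\nu(f)\big)$. Letting $n\to\infty$ and then $k_0\to\infty$ proves \eqref{last}.
\end{proof}

\end{document}
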